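\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{{\em #1}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\lk{lk}
\newcommand{\tbb}{\overline{\tb}}

\begin{document}

\title{The width of a knot and the Bennequin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etnyre, Li, and Tosun showed that a non-trivial $L$-space knot of genus $g$ with maximal Thurston-Bennequin invariant $2g-1$ has contact width $2g-1$. This note gives a short proof, by applying the Bennequin inequality to a cable of the knot. The proof needs no surgery, symplectic fillings, or Floer homology. It also removes the $L$-space hypothesis and works in any closed tight contact $3$-manifold.
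\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Legendrian and transverse cables of a knot are governed by the solid tori that represent it, and in particular by how thick these tori can be \cite{ChakrabortyEtnyreMin24, EtnyreHonda05, EtnyreLafountainTosun12}. To measure this, Etnyre and Honda \cite{EtnyreHonda05} introduced the \dfn{width}
\[
w(K)=\sup_S\,\{\text{dividing slope of }\partial S\}
\]
of a knot type $K$. Here $S$ ranges over the solid tori with convex boundary whose core represents $K$, and slopes are measured as surgery coefficients. In $(S^3,\xi_{std})$ the width lies between $\tbb(K)$ and $\tbb(K)+1$, where $\tbb(K)$ is the maximal Thurston-Bennequin invariant. The equality $w(K)=\tbb(K)$ is part of the uniform thickness property of \cite{EtnyreHonda05}, on which many classification results for cables depend.

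Etnyre, Li, and Tosun established this equality for a large class of $L$-space knots, that is, knots with a positive surgery to a Heegaard Floer $L$-space. We write $g(K)$ for the Seifert genus.

\begin{theorem}[{Etnyre-Li-Tosun \cite[Theorem~1.1]{EtnyreLiTosun25}}]\label{lspace}
Let $K$ be a non-trivial $L$-space knot in $(S^3,\xi_{std})$ with $\tbb(K)=2g(K)-1$. Then
\[
w(K)=\tbb(K).
\]
\end{theorem}

Non-triviality is left implicit in \cite{EtnyreLiTosun25}. It is necessary, as the unknot has $\tbb=-1$ and width $0$; see Remark~\ref{unknot}.

We will deduce Theorem~\ref{lspace} from a bound that holds for all null-homologous knots and is easier to prove.

\begin{theorem}\label{genusbound}
Let $K$ be a null-homologous knot type in a closed tight contact $3$-manifold $(M,\xi)$. Then
\[
w(K)\leq \max\{2g(K)-1,\,0\}.
\]
In particular, if $g(K)\geq 1$ and $\tbb(K)=2g(K)-1$, then $w(K)=\tbb(K)$.
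\end{theorem}

Our proof and the one in \cite{EtnyreLiTosun25} start from the same standard observation, used already in \cite{EtnyreHonda05}: a solid torus of dividing slope $q/p$ has on its boundary a Legendrian $(p,q)$-cable $L$ of $K$ with $\tb(L)=pq$. Etnyre, Li, and Tosun attach a Stein handle to $B^4$ along $L$ and use Gordon's formula \cite{Gordon83} to identify the new boundary with a rational surgery on $K$. They show that the coefficient lies in the range of $L$-space surgeries, and then contradict the theorem of Ozsv\'ath and Szab\'o \cite{OzsvathSzabo04} that symplectic fillings of $L$-spaces are negative definite.

We replace all of these steps by an Euler characteristic count. For $q/p>0$, the Bennequin inequality for $L$ and the usual Seifert surface of a cable reads
\[
pq\leq p\,(2g(K)-1)+(p-1)q,
\]
which is the inequality $q/p\leq 2g(K)-1$. The Bennequin inequality for $K$ itself gives only $w(K)\leq\tbb(K)+1\leq 2g(K)$; passing to the cable is what excludes the fractional slopes.

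The ingredients are classical. The surface is the one behind Schubert's formula for the genus of a cable \cite{Schubert53}. Lidman and Sivek \cite[Section~3.2]{LidmanSivek16} have compared the genus and the Thurston-Bennequin invariant of a cable for a different purpose, namely to find cables with $\tbb=2g-1$. What we add is the observation that this comparison bounds the width of the companion.

The argument also applies to the smooth slice genus $g_4(K)$. This refinement uses the slice-Bennequin inequality, and is not needed for the two theorems above.

\begin{theorem}\label{slicebound}
Every knot type $K$ in $(S^3,\xi_{std})$ satisfies
\[
w(K)\leq \max\{2g_4(K)-1,\,0\}.
\]
\end{theorem}

Part of \cite[Conjecture~1.5]{EtnyreLiTosun25} predicts that $w(K)=\tbb(K)$ whenever $K$ is not Lagrangian slice. The bounds above confirm this in the following cases.

\begin{corollary}
Let $K$ be a knot type in $(S^3,\xi_{std})$. Then $w(K)=\tbb(K)$ if either
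\begin{enumerate}
\item $K$ is a non-trivial positive knot, or
\item some Legendrian representative of $K$ bounds an embedded, connected, oriented Lagrangian surface of positive genus in $(B^4,\omega_{std})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Positive knots satisfy $\tbb(K)=2g(K)-1$, see \cite[Section~3]{LidmanSivek16}, so the first case follows from Theorem~\ref{genusbound}. In the second case, let $h\geq 1$ be the genus of the surface. Its boundary has $\tb=2h-1$ by \cite{Chantraine10}. Since $g_4(K)\leq h$, Theorem~\ref{slicebound} gives $2h-1\leq \tbb(K)\leq w(K)\leq 2h-1$.
\end{proof}

The paper \cite{EtnyreLiTosun25} also contains results that are independent of Theorem~\ref{lspace}, on cables and on virtually overtwisted and non-thickenable tori. We neither use nor reprove those here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

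This section fixes conventions and states the facts from contact geometry that the proofs use. Contact structures are positive and co-oriented.

%------------------------------------------------------------------------
\subsection{Solid tori with convex boundary}
%------------------------------------------------------------------------

Let $S$ be a solid torus whose core is an oriented null-homologous knot $K$. On $\partial S$, let $\lambda$ be the Seifert longitude, oriented like $K$, and let $\mu$ be the meridian, oriented so that $\lk(\mu,K)=1$. A simple closed curve in the class $p\lambda+q\mu$ has \dfn{slope} $q/p$. For $p>0$ its knot type is the \dfn{$(p,q)$-cable} of $K$. We allow $p=1$, in which case the cable is $K$.

\begin{theorem}[{Giroux \cite{Giroux91}; see \cite[Section~3]{Honda00}}]\label{divide}
The dividing set of a convex torus $T$ in a tight contact $3$-manifold is a non-empty union of parallel essential curves. After an isotopy, $T$ contains a Legendrian curve that is parallel to them and whose contact framing equals the framing given by $T$.
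\end{theorem}

Such a curve is called a \dfn{Legendrian divide}. When $T=\partial S$, its slope is the \dfn{dividing slope} of $\partial S$. This slope is finite, since a meridional Legendrian divide would bound an overtwisted disk.

Every null-homologous Legendrian knot $L$ has a standard neighborhood, whose boundary is convex with dividing slope $\tb(L)$; see \cite{EtnyreHonda05}. Hence
\begin{equation}\label{lower}
\tbb(K)\leq w(K).
\end{equation}

%------------------------------------------------------------------------
\subsection{Bennequin inequalities}
%------------------------------------------------------------------------

We need only the weak form of the Bennequin inequality, without the rotation number. A textbook proof is in \cite[Section~4.6]{Geiges08}.

\begin{theorem}[Bennequin \cite{Bennequin83}, Eliashberg \cite{Eliashberg92}]\label{bennequin}
If $L$ is a Legendrian knot in a tight contact $3$-manifold, such as $(S^3,\xi_{std})$, and $F$ is a Seifert surface for $L$, then
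\[
\tb(L)\leq-\chi(F).
\]
\end{theorem}

The slice version is used only for Theorem~\ref{slicebound}.

\begin{theorem}[Rudolph \cite{Rudolph93, Rudolph97}]\label{rudolph}
If a Legendrian knot $L$ in $(S^3,\xi_{std})$ bounds a smooth, compact, connected, oriented surface $F$ properly embedded in $B^4$, then $\tb(L)\leq-\chi(F)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds on the width}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first prove the bound by the Seifert genus, and then read off the theorem on $L$-space knots.

\begin{proof}[Proof of Theorem~\ref{genusbound}]
Set $g=g(K)$. Let $S$ be a solid torus representing $K$ whose boundary $T$ is convex with positive dividing slope. Write this slope as $q/p$, with $p$ and $q$ coprime positive integers. We must show that $q/p\leq 2g-1$.

By Theorem~\ref{divide} we may isotope $S$ so that $T$ contains a Legendrian divide $L$, in the class $p\lambda+q\mu$. Let $\Sigma$ be a genus $g$ Seifert surface for $K$, properly embedded in the exterior of $S$ with $\partial\Sigma=\lambda$, and let $D$ be a meridian disk of $S$.

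\smallskip
\noindent{\bf Step 1:} $\tb(L)=pq$. The contact framing of $L$ is the framing given by $T$, so $\tb(L)=\lk(L,L')$, where $L'$ is a copy of $L$ pushed into the interior of $S$. The curve $L$ bounds the sum of $p\Sigma+qD$ and a $2$-chain in $T$. The curve $L'$ misses $\Sigma$ and $T$, and has intersection number $p$ with $D$. Thus $\lk(L,L')=pq$.

\smallskip
\noindent{\bf Step 2:} $L$ has a Seifert surface $F$ with
\begin{equation}\label{euler}
-\chi(F)=p(2g-1)+(p-1)q.
\end{equation}
Identify $S$ with $S^1\times D^2$ using the Seifert framing. Then $L$ is smoothly isotopic in $S$ to the closure of the $p$-strand braid $(\sigma_1\cdots\sigma_{p-1})^q$. Take parallel copies $\Sigma_1,\ldots,\Sigma_p$ of $\Sigma$, numbered consecutively. They meet $S$ only in their boundaries, which form the closure of the trivial $p$-strand braid.

For each letter $\sigma_i$ of the braid word, join $\Sigma_i$ to $\Sigma_{i+1}$ by a half-twisted band in $S$ that creates that crossing, as in Seifert's algorithm. Place the bands over disjoint intervals of $S^1$, in the order of the letters. The resulting surface is embedded and oriented, and its boundary is the closed braid. It is connected because every $\sigma_i$ occurs. An ambient isotopy carries it to a Seifert surface $F$ for $L$. Since $F$ consists of $p$ copies of $\Sigma$ and $(p-1)q$ bands, \eqref{euler} holds.

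\smallskip
Theorem~\ref{bennequin} now gives
\[
pq=\tb(L)\leq-\chi(F)=p(2g-1)+pq-q,
\]
so $q/p\leq 2g-1$. This proves the bound on $w(K)$. If $g\geq1$ and $\tbb(K)=2g-1$, then the bound and \eqref{lower} give $\tbb(K)\leq w(K)\leq 2g-1=\tbb(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lspace}]
A non-trivial knot has $g(K)\geq 1$, so the last statement of Theorem~\ref{genusbound} applies in $(S^3,\xi_{std})$.
\end{proof}

\begin{remark}\label{unknot}
Theorem~\ref{genusbound} is sharp in every genus. For $g\geq 1$, the $(2,2g+1)$-torus knot has $\tbb=2g-1$. For $g=0$, take a standard neighborhood of a Legendrian unknot in $S^3$ with $\tb=-n$, where $n\geq 1$. Its exterior is an unknotted solid torus with longitude and meridian exchanged, and so has dividing slope $-1/n$. Letting $n$ grow, we recover the known value $w=0$ for the unknot.
\end{remark}

For the slice genus, only the source of the surfaces $\Sigma_i$ changes.

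\begin{proof}[Proof of Theorem~\ref{slicebound}]
Take $S$, $q/p>0$, and $L$ as in the proof of Theorem~\ref{genusbound}, so that $\tb(L)=pq$. Let $\Sigma\subset B^4$ be a smooth, properly embedded, connected, oriented surface of genus $g_4(K)$ bounded by the core of $S$. Its normal bundle is trivial, since it is an oriented plane bundle over a connected surface with boundary. Pushing $\Sigma$ along a nowhere zero normal field gives disjoint properly embedded copies $\Sigma_1,\ldots,\Sigma_p$.

These copies miss $\Sigma$, so their boundaries have linking number zero with $\partial\Sigma$. After an ambient isotopy, the boundaries are therefore $p$ parallel Seifert longitudes on $\partial S$. Attach $(p-1)q$ bands in $S$ as in Step~2, and push the interior of the resulting surface into the interior of $B^4$. This shows that $L$ bounds a smooth, connected, oriented surface $F\subset B^4$ with
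\[
-\chi(F)=p(2g_4(K)-1)+(p-1)q.
\]
By Theorem~\ref{rudolph} we have $pq\leq-\chi(F)$, and so $q/p\leq 2g_4(K)-1$.
\end{proof}

\end{document}
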